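\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\mathrm{r}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\sw}{\mathrm{s}}

\title{A short proof of the existence of slow, ordinary and rapid points for Gaussian wavelet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Esser and Loosveldt proved that Gaussian wavelet series, and with them the fractional Brownian motion, have slow, ordinary and rapid points in every interval. We give a short and self-contained proof of their theorem. Kahane's iterative construction of slow points is replaced by the inequality $q_{m+1}\le p+q_m^2$, and a single estimate on the wavelet serves for all the upper and lower bounds. Neither orthogonality nor vanishing moments are needed.
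\end{abstract}

\section*{Introduction}

The size of the increments of a Brownian path around a time $t$ depends on $t$. At almost every time, an increment over a small distance $x$ is at most of order $\sqrt{x\log\log x^{-1}}$, by Khinchin's law of the iterated logarithm. L\'evy's uniform modulus $\sqrt{x\log x^{-1}}$ is larger, and it is reached on a dense set of times, studied by Orey and Taylor \cite{OT}. Kahane discovered that there are also times at which the order is only $\sqrt{x}$. These three kinds of points are called ordinary, rapid and slow. All three can be read off the Faber--Schauder expansion of the path, see \cite[Chapter 16]{Kahane}.

For the fractional Brownian motion of index $h\in(0,1)$, the corresponding expansion is due to Meyer, Sellan and Taqqu \cite{MST}. Up to a smooth process, it has the form
\begin{equation}\label{eq:series}
f_h(t)=\sum_{j\in\N}\sum_{k\in\Z}\xi_{j,k}\,2^{-hj}\,\psi(2^jt-k),
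\end{equation}
where the $\xi_{j,k}$ are independent $\mathcal N(0,1)$ random variables. Esser and Loosveldt \cite{EL} showed that such a series has the three kinds of points whenever $\psi$ is a smooth, well localized wavelet.

The slow points are the main difficulty. In \cite{EL} they come from an extension of Kahane's procedure: one sorts the coefficients by size, deletes a neighborhood of each large one, and proves, generation after generation, that the number of surviving intervals grows geometrically. The series is then estimated separately for each kind of point. The lower bounds use (bi)orthogonality and three lemmata on the coefficients, two of which are quoted from \cite{Ayache,AEK}. The same procedure underlies the later works \cite{DL,EL2}, and the recent extension to Gaussian fields by Devos, Esser and Loosveldt \cite{DEL} takes its upper bounds from \cite{EL}. Another method, for the fractional Brownian motion, was found by Khoshnevisan and Lee \cite{KL}. It combines boundary crossing exponents, a localization of the increments, the Gaussian correlation inequality and a second moment computation. It also yields the Hausdorff dimension of the slow points, which we do not consider.

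The purpose of this paper is to give a simpler proof of the whole theorem of \cite{EL}. To each dyadic interval we attach one random variable, which controls the nearby coefficients at all finer scales simultaneously. A slow point is then the limit of a nested sequence of intervals along which these variables stay bounded. The variables along such a sequence are dependent, but this does not matter: it is enough that the first and last quarters of an interval involve disjoint sets of coefficients. The probability $q_m$ of failing within $m$ steps therefore satisfies $q_{m+1}\le p+q_m^2$ with $p$ small, and so it stays below $2p$. No surviving intervals have to be counted. The rest of the proof is based on one estimate, Lemma \ref{lem:kernel}. It gives the three upper bounds at once. It also shows that well separated increments of $f_h$ depend on the coefficients through a diagonally dominant matrix, and this gives the three lower bounds.

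Several ingredients are borrowed. The variable attached to an interval is a rescaled wavelet leader in the sense of Jaffard \cite{Jaffard04}. The quadratic inequality is the one that governs the extinction of a binary branching process; inequalities of this type are used in multiscale percolation, notably by Gou\'er\'e \cite{Gouere08,Gouere09}. Proposition \ref{prop:criterion} is a form of Jaffard's two-microlocal criterion \cite{Jaffard91}. The condition that we check at slow points is the one that Kahane's procedure provides, and the recentering of the coefficients at ordinary points comes from \cite{EL}. In Section \ref{sec:increments}, the union bound is in the manner of Dvoretzky \cite{Dvoretzky}, and the Baire category argument is the classical one for rapid points. Lower bounds without biorthogonality were obtained, by means of nearly orthogonal test functions, for the fields studied in \cite{DEL}.

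Section \ref{sec:prelim} contains two elementary lemmata and the statement of the theorem. The upper bounds are proved in Section \ref{sec:regularity} and the lower bounds in Section \ref{sec:increments}. They are combined in Section \ref{sec:proof}. The letter $C$ denotes constants that depend only on $h$ and $\psi$, and $K$, $K_t$ denote finite constants that may depend on the sample and, for $K_t$, on the point $t$. Their values may change from one occurrence to the next.

\section{Preliminaries and statement of the main result}\label{sec:prelim}

We fix $h\in(0,1)$ and a function $\psi:\R\to\R$ that is not identically zero. We assume that, for some $\beta\in(h,1]$,
\begin{equation}\label{eq:psi}
|\psi(x)|\le \frac{C}{(1+|x|)^2},\qquad
|\psi(y)-\psi(x)|\le \frac{C\,|y-x|^\beta}{(1+|x|)^2}\quad\text{if } |y-x|\le1 .
\end{equation}
The wavelets of \cite{EL} belong to the Schwartz class or are compactly supported, and they are taken there to be continuously differentiable. They satisfy \eqref{eq:psi} with $\beta=1$ by the mean value theorem.

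Throughout, $\N=\{0,1,2,\dots\}$, $\xi$ is a $\mathcal N(0,1)$ random variable, and
\[
\eps=\min\{h/2,\ \beta-h\},\qquad k_j(t)=\lfloor 2^jt\rfloor,\qquad w_{j,k}(t)=1+|2^jt-k| .
\]
Since $\eps<1/2$, we have
\begin{equation}\label{eq:sum}
\sum_{k\in\Z}(1+|x-k|)^{\eps-2}\le C\qquad(x\in\R).
\end{equation}

\begin{Lemma}\label{lem:kernel}
If $m\in\Z$ and $|y-x|\le 2^m$, then
\[
2^{-hm}\sum_{k\in\Z}(1+|x-k|)^{\eps}\,|\psi(y-k)-\psi(x-k)|\le C\,2^{-\eps|m|}.
\]
\end{Lemma}

\begin{proof}
If $m\le0$, the sum is at most $C2^{\beta m}$ by \eqref{eq:sum} and the second inequality in \eqref{eq:psi}, and we use $\beta-h\ge\eps$. If $m>0$, we bound the two values of $\psi$ separately by the first inequality in \eqref{eq:psi}. As $1+|x-k|\le 2^{m+1}(1+|y-k|)$, the sum is at most $C2^{\eps m}$ by \eqref{eq:sum}, and we use $h-\eps\ge\eps$.
\end{proof}

The second lemma is standard, see for instance \cite{AT}.

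\begin{Lemma}\label{lem:gauss}
Almost surely, $|\xi_{j,k}|\le K\sqrt{\log(2+j+|k|)}$ for all $(j,k)\in\N\times\Z$.
\end{Lemma}

\begin{proof}
The probability that $|\xi_{j,k}|>3\sqrt{\log(2+j+|k|)}$ is at most $2(2+j+|k|)^{-9/2}$. This is summable over $(j,k)$, so the Borel--Cantelli lemma applies.
\end{proof}

We will use it together with the inequality
\begin{equation}\label{eq:log}
\sqrt{\log(xy)}\le C\sqrt{\log x}\;y^{\eps}\qquad(x\ge2,\ y\ge1).
\end{equation}
Since $2+j+|k|\le(2+|t|)\,2^j\,w_{j,k}(t)$, we get that, almost surely, for all $t$, $j$ and $k$,
\begin{equation}\label{eq:all}
|\xi_{j,k}|\le K\sqrt{\log\big((2+|t|)\,2^j\,w_{j,k}(t)\big)}\le K_t\sqrt{1+j}\;w_{j,k}(t)^{\eps}.
\end{equation}
By \eqref{eq:psi} and \eqref{eq:sum}, the series \eqref{eq:series} then converges absolutely at every point. From now on we work on this event of probability one.

The three moduli of continuity are given, for small $x>0$, by
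\[
\omega_\ra(x)=x^h\sqrt{\log x^{-1}},\qquad
\omega_\od(x)=x^h\sqrt{\log\log x^{-1}},\qquad
\omega_\sw(x)=x^h .
\]

\begin{Thm}\label{thm:main}
Almost surely, in every interval $I$ with non-empty interior, the inequalities
\begin{equation}\label{eq:main}
0<\limsup_{s\to t}\frac{|f_h(s)-f_h(t)|}{\omega_v(|s-t|)}<+\infty
\end{equation}
hold
\begin{itemize}
\item with $v=\od$, for almost every $t\in I$ \emph{(ordinary points)};
\item with $v=\ra$, for some $t\in I$ \emph{(rapid points)};
\item with $v=\sw$, for some $t\in I$ \emph{(slow points)}.
\end{itemize}
Moreover, at each of these points, every modulus of continuity $\omega=o(\omega_v)$ satisfies
\begin{equation}\label{eq:main2}
\limsup_{s\to t}\frac{|f_h(s)-f_h(t)|}{\omega(|s-t|)}=+\infty .
\end{equation}
\end{Thm}

\begin{Rmk}
The main theorem of \cite{EL} consists of the upper bound in \eqref{eq:main} and of \eqref{eq:main2}, for a wavelet $\psi$ taken from an orthogonal or biorthogonal basis. It is thus contained in Theorem \ref{thm:main}. The lower bound in \eqref{eq:main} is noted in \cite{EL} for compactly supported wavelets; see also \cite{EL2,DEL}.
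\end{Rmk}

To treat the three cases together, we put
\[
L_\ra(j)=\sqrt{1+j},\qquad L_\od(j)=\sqrt{\log(2+j)},\qquad L_\sw(j)=1 .
\]
For each $v\in\{\ra,\od,\sw\}$, the function $\omega_v$ is increasing near $0$, and $\omega_v(x)$ is comparable to $2^{-hn}L_v(n)$ when $x$ is small and comparable to $2^{-n}$. We also have $L_v(j)\le C(1+|j-n|)L_v(n)$ for all $j,n\in\N$.

\section{Regularity properties}\label{sec:regularity}

Let $R_v$ be the random set of the points $t$ for which there is $K_t$ such that
\begin{equation}\label{eq:R}
|\xi_{j,k}|\le K_t\,L_v(j)\,w_{j,k}(t)^{\eps}\qquad\text{for all }(j,k)\in\N\times\Z .
\end{equation}

\begin{Prop}\label{prop:criterion}
The upper bound in \eqref{eq:main} holds at every $t\in R_v$.
\end{Prop}

\begin{proof}
Let $2^{-n-1}<|s-t|\le2^{-n}$ with $n\in\N$. We insert \eqref{eq:R} in the series and apply Lemma \ref{lem:kernel} at each level $j$, with $x=2^jt$, $y=2^js$ and $m=j-n$. This gives
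\begin{align*}
|f_h(s)-f_h(t)|&\le K_t\,2^{-hn}\sum_{j\in\N}L_v(j)\,2^{-\eps|j-n|}\\
&\le K_t\,2^{-hn}L_v(n)\sum_{m\in\Z}(1+|m|)\,2^{-\eps|m|},
\end{align*}
and the last series converges.
\end{proof}

It remains to find points in the sets $R_v$.

\subsection{Rapid and ordinary points}

\begin{Prop}\label{prop:ro}
Almost surely, $R_\ra=\R$ and $R_\od$ contains almost every point.
\end{Prop}

\begin{proof}
The first assertion is \eqref{eq:all}. For the second, fix $t$ and apply Lemma \ref{lem:gauss} to the independent variables $\xi_{j,k+k_j(t)}$. Since $|k-k_j(t)|\le w_{j,k}(t)$, we get, almost surely,
\[
|\xi_{j,k}|\le K_t\sqrt{\log\big((3+j)\,w_{j,k}(t)\big)}\qquad\text{for all }(j,k).
\]
So $t\in R_\od$ almost surely by \eqref{eq:log}, and Fubini's theorem gives the assertion.
\end{proof}

\subsection{Slow points}

For a closed dyadic interval $\lambda=[l2^{-n},(l+1)2^{-n}]$, with $n\in\N$, $l\in\Z$ and length $|\lambda|=2^{-n}$, we set
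\[
T(\lambda)=\big\{(j,k): j\ge n,\ \operatorname{dist}(k2^{-j},\lambda)<|\lambda|\big\},
\qquad
X_\lambda=\sup_{(j,k)\in T(\lambda)}\frac{|\xi_{j,k}|}{(2^j|\lambda|)^{\eps}} .
\]
The map $(j,k)\mapsto(j+n,k+l2^j)$ is a bijection from $T([0,1])$ onto $T(\lambda)$, so all the $X_\lambda$ have the same law. They are almost surely finite by Lemma \ref{lem:gauss}, because $|k|<2^{j+1}$ on $T([0,1])$.

Let $\lambda^-$ and $\lambda^+$ be the first and the last quarter of $\lambda$. The sets $T(\lambda^-)$ and $T(\lambda^+)$ are \emph{disjoint} subsets of $T(\lambda)$. Indeed, for $\lambda=[0,1]$, the positions $k2^{-j}$ lie in $(-\frac14,\frac12)$ for the first set and in $(\frac12,\frac54)$ for the second. A \emph{chain from $\lambda$} is a finite or infinite sequence $\lambda_0=\lambda,\lambda_1,\lambda_2,\dots$ in which $\lambda_{i+1}\in\{\lambda_i^-,\lambda_i^+\}$.

\begin{Lemma}\label{lem:chain}
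For each $\lambda$, there is almost surely an infinite chain from $\lambda$ with $\sup_iX_{\lambda_i}<+\infty$.
\end{Lemma}

\begin{proof}
Take $M$ so large that $p=\PP(X_\lambda>M)\le1/4$, and call a chain good if $X_{\lambda_i}\le M$ for each of its terms. Let $E_m(\lambda)$ be the event that there is no good chain from $\lambda$ with $m$ terms. This event depends only on the coefficients indexed by $T(\lambda)$. By the bijection above, its probability $q_m$ does not depend on $\lambda$. We have $q_1=p$ and
\[
E_{m+1}(\lambda)=\{X_\lambda>M\}\cup\big(E_m(\lambda^-)\cap E_m(\lambda^+)\big).
\]
The events $E_m(\lambda^-)$ and $E_m(\lambda^+)$ are independent, hence
\[
q_{m+1}\le p+q_m^2 .
\]
As $p+4p^2\le2p$, induction gives $q_m\le2p$ for all $m$. The events $E_m(\lambda)$ increase with $m$. So, with probability at least $1-2p$, there are good chains from $\lambda$ of every length, and then an infinite one by K\"onig's lemma. Finally, $p\to0$ as $M\to+\infty$.
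\end{proof}

\begin{Prop}\label{prop:slow}
Almost surely, $R_\sw$ is dense in $\R$.
\end{Prop}

\begin{proof}
Almost surely, the conclusion of Lemma \ref{lem:chain} holds for all dyadic intervals $\lambda$ at once. Take an infinite chain from $\lambda$ with $M=\sup_iX_{\lambda_i}<+\infty$, and let $t\in\lambda$ be the common point of its terms. We show that $t\in R_\sw$. If $(j,k)\notin T(\lambda_i)$, then either $2^j|\lambda_i|<1$ or $|t-k2^{-j}|\ge|\lambda_i|$. Therefore
\begin{equation}\label{eq:outside}
(j,k)\notin T(\lambda_i)\quad\Longrightarrow\quad 2^j|\lambda_i|\le w_{j,k}(t).
\end{equation}
If $(j,k)\in T(\lambda)$, there is a last $i$ such that $(j,k)\in T(\lambda_i)$, and \eqref{eq:outside} gives
\[
|\xi_{j,k}|\le M(2^j|\lambda_i|)^\eps=M(4\cdot2^j|\lambda_{i+1}|)^\eps\le4^\eps M\,w_{j,k}(t)^\eps .
\]
If $(j,k)\notin T(\lambda)$, then $2^j\le w_{j,k}(t)/|\lambda|$ by \eqref{eq:outside}, and the first inequality in \eqref{eq:all} gives
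\[
|\xi_{j,k}|\le K\sqrt{\log\big((2+|t|)\,|\lambda|^{-1}w_{j,k}(t)^2\big)}\le K_t\,w_{j,k}(t)^\eps .\qedhere
\]
\end{proof}

\section{Asymptotic behavior of the increments}\label{sec:increments}

The function $\psi$ is non-zero and tends to $0$ at infinity, so it is not $1$-periodic. We fix $a\in\R$ such that $c=\psi(a+1)-\psi(a)\ne0$, and we consider the normalized increments
\[
\Delta_{j,k}=\frac{2^{hj}}{c}\Big(f_h\big(2^{-j}(k+a+1)\big)-f_h\big(2^{-j}(k+a)\big)\Big).
\]
A finite set $F\subset\N\times\Z$ is called \emph{$N$-sparse} if any two distinct elements $(j,k)$, $(j',k')$ of $F$ satisfy either $|j-j'|\ge N$, or $j=j'$ and $|k-k'|\ge N$. On such a set, the increments can be compared with independent variables.

\begin{Lemma}\label{lem:sparse}
There is an integer $N\ge1$ such that, for every non-empty $N$-sparse set $F$ and every $u>0$,
\[
\PP\Big(\max_{\mu\in F}|\Delta_\mu|\le u/2\Big)\le\PP(|\xi|\le u)^{\#F}.
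\]
\end{Lemma}

\begin{proof}
We have $\Delta_\mu=\sum_\nu b_{\mu,\nu}\,\xi_\nu$ where, for $\mu=(j,k)$ and $\nu=(j+m,k')$,
\[
b_{\mu,\nu}=c^{-1}2^{-hm}\big(\psi(x+2^m-k')-\psi(x-k')\big),\qquad x=2^m(k+a).
\]
In particular $b_{\mu,\mu}=1$. For fixed $m$, the sum of the $|b_{\mu,\nu}|$ over $k'$ is at most $C2^{-\eps|m|}$ by Lemma \ref{lem:kernel}. For $m=0$, \eqref{eq:psi} gives $|b_{\mu,\nu}|\le C(1+|k-k'|)^{-2}$. Hence, if $N$ is large enough, then for every $N$-sparse set $F$ and every $\mu\in F$,
\[
\sum_{\nu\in F\setminus\{\mu\}}|b_{\mu,\nu}|\le C\sum_{i\ge N}\big(2^{-\eps i}+i^{-2}\big)\le\frac12 .
\]
The matrix $B=(b_{\mu,\nu})_{\mu,\nu\in F}$ thus satisfies $\|Bz\|_\infty\ge\frac12\|z\|_\infty$ for all $z\in\R^F$.

Write $(\Delta_\mu)_{\mu\in F}=BZ+Y$, where $Z=(\xi_\nu)_{\nu\in F}$ and $Y$ depends only on the other coefficients, and condition on $Y$. Any two points of the set $\{z:\|Bz+Y\|_\infty\le u/2\}$ are at distance at most $2u$ for the norm $\|\cdot\|_\infty$. This set is therefore contained in a product of intervals of length $2u$, each of which has standard Gaussian measure at most $\PP(|\xi|\le u)$.
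\end{proof}

We fix this $N$. Recall that $\PP(|\xi|\le u)\le u$, and that $\PP(|\xi|>u)$ is comparable to $u^{-1}e^{-u^2/2}$ for $u\ge1$. So, for every $N$-sparse set $F$ with $n$ elements,
\begin{align}
\PP\Big(\max_{\mu\in F}|\Delta_\mu|\le u/2\Big)&\le u^n,\label{eq:small}\\
\PP\Big(\max_{\mu\in F}|\Delta_\mu|\le\tfrac12\sqrt{\log n}\Big)&\le\exp\Big(-n\,\PP\big(|\xi|>\sqrt{\log n}\big)\Big)\xrightarrow[n\to+\infty]{}0 .\label{eq:large}
\end{align}
Let $S_v$ be the random set of the points $t$ such that
\[
\limsup_{j\to+\infty}\frac{|\Delta_{j,k_j(t)}|}{L_v(j)}>0 .
\]

\begin{Prop}\label{prop:lower}
Almost surely, $S_\sw=\R$, the set $S_\od$ contains almost every point, and $S_\ra$ is dense in $\R$.
\end{Prop}

\begin{proof}
For $t\in\R$ and $n\ge1$, the set
\[
F_n(t)=\{(j,k_j(t)): j\in N\Z,\ Nn<j\le2Nn\}
\]
is $N$-sparse and has $n$ elements.

\emph{Slow points.} The set $F_n(t)$ is determined by $k_{2Nn}(t)$, so it takes at most $4^{Nn}$ values as $t$ runs over an interval $[l,l+1)$ with $l\in\Z$. Let $u=4^{-N}/2$. By \eqref{eq:small}, the probability that $\max_{\mu\in F_n(t)}|\Delta_\mu|\le u/2$ for some $t\in[l,l+1)$ is at most $2^{-n}$. By the Borel--Cantelli lemma, $[l,l+1)\subset S_\sw$ almost surely.

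\emph{Ordinary points.} Fix $t$. By \eqref{eq:large} and Fatou's lemma, almost surely we have $\max_{\mu\in F_n(t)}|\Delta_\mu|>\frac12\sqrt{\log n}$ for infinitely many $n$. As $L_\od(j)\sim\sqrt{\log n}$ for $Nn<j\le2Nn$, it follows that $t\in S_\od$ almost surely. We conclude by Fubini's theorem.

\emph{Rapid points.} Let $U_J$ be the union of the open intervals $(k2^{-j},(k+1)2^{-j})$ with $j\ge J$ and $|\Delta_{j,k}|>\frac14\sqrt j$. Fix a non-empty open interval $I$ with rational endpoints. For all large $j$, it contains $n=\lceil2^{j/2}\rceil$ dyadic intervals of length $2^{-j}$ whose indices form an $N$-sparse set, and $\frac12\sqrt{\log n}\ge\frac14\sqrt j$. Letting $j\to+\infty$ in \eqref{eq:large}, we get $\PP(U_J\cap I=\emptyset)=0$. Almost surely, all the open sets $U_J$ are thus dense. By Baire's theorem their intersection is dense, and it is contained in $S_\ra$.
\end{proof}

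\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:ro}, \ref{prop:slow} and \ref{prop:lower} show that, almost surely, $R_\od\cap S_\od$ contains almost every point, while $R_\ra\cap S_\ra=S_\ra$ and $R_\sw\cap S_\sw=R_\sw$ are dense. It is therefore enough to prove \eqref{eq:main} and \eqref{eq:main2} for $t\in R_v\cap S_v$.

The upper bound in \eqref{eq:main} is Proposition \ref{prop:criterion}. Suppose that the lower bound fails, that is, $f_h(s)-f_h(t)=o(\omega_v(|s-t|))$ as $s\to t$. The two points at which $f_h$ is evaluated in $\Delta_{j,k_j(t)}$ lie within $(|a|+1)2^{-j}$ of $t$. By the triangle inequality,
\[
\Delta_{j,k_j(t)}=o\Big(2^{hj}\,\omega_v\big((|a|+1)2^{-j}\big)\Big)=o(L_v(j)),
\]
which contradicts $t\in S_v$. Finally, if $\omega=o(\omega_v)$, then $\omega_v/\omega$ tends to $+\infty$ at $0$, so the lower bound in \eqref{eq:main} implies \eqref{eq:main2}.
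\end{proof}

The application made in \cite{EL} follows in the same way as there.

\begin{Cor}
Theorem \ref{thm:main} holds with $f_h$ replaced by a fractional Brownian motion $B_h$ of index $h\in(0,1)$.
\end{Cor}

\begin{proof}
By \cite{MST}, one can realize $B_h$ as the sum of a process with smooth paths and of a series \eqref{eq:series} in which $\psi$ is a non-zero real function of the Schwartz class, namely a multiple of a fractional primitive of a Lemari\'e--Meyer wavelet. The increments of the smooth part are $O(|s-t|)=o(\omega_v(|s-t|))$, so they do not change the upper limit in \eqref{eq:main}.
\end{proof}

\end{document}
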